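\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\idty}{{\mathbf 1}}

\begin{document}

\title[A Short Proof of the Existence of the Dynamics]{A Short Proof of the Existence of the Dynamics \\ for Anharmonic Quantum Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nachtergaele, Schlein, Sims, Starr, and Zagrebnov on the thermodynamic limit of anharmonic quantum oscillator systems. The distance between two finite volume evolutions of a Weyl operator satisfies a closed integral inequality, which forces it to vanish in the limit. No Lieb-Robinson bound for the anharmonic system is needed, and no metric on the set of sites.
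\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a bounded self-adjoint operator $P$ is added to a Hamiltonian $H$, the sum is again self-adjoint, and observables evolve by
\[
A \mapsto e^{it(H+P)} A \, e^{-it(H+P)} .
\]
For an anharmonic crystal one would like $H$ to describe an infinite harmonic lattice and $P$ to be a sum of anharmonic terms over all of its sites. Such a sum does not converge. One therefore keeps only the terms located in a finite set $\Lambda$, and asks whether the resulting evolutions $\tau_t^{\Lambda}$ have a limit as $\Lambda$ grows.

Nachtergaele, Schlein, Sims, Starr, and Zagrebnov answered this question in \cite[Theorem 5.1]{NSSSZ}. For perturbations that are superpositions of Weyl operators, subject to first and second moment conditions, they showed that $\tau_t^{\Lambda}(W(f))$ converges in norm for each Weyl operator $W(f)$ with $f \in \ell^1$, and that the limit is weakly continuous in $t$. Their proof has two stages. The first, which builds on \cite{NRSS}, is a Lieb-Robinson bound \cite{LR} for the anharmonic system. It requires a differential equation for a commutator, an auxiliary propagator to remove the norm preserving part of that equation, and an iteration that keeps track of spatial decay. The second stage inserts this bound into a Duhamel formula relating two volumes.

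The accounts in \cite{N,NS} follow the same route, and the recent proof of Kanda \cite{K1}, for on-site perturbations on graphs of bounded degree, also iterates commutator estimates. Amour, L\'evy-Bruhl, and Nourrigat \cite{ALN} treat chains in a weaker topology. Buchholz \cite{B} works directly with the Dyson series, but for oscillators coupled only by bounded potentials, so that the free evolution preserves the support of an observable.

Here we prove the full theorem of \cite{NSSSZ} in one stage. The unitary $\tau_t^{\Lambda}(W(f))$ is the endpoint of a solution of a Schr\"odinger equation whose generator is bounded and is {\em linear} in the evolved Weyl operators $\tau_s^{\Lambda}(W(z))$. Two unitary evolutions with the same starting point differ by at most the integrated distance between their generators. The distance between the dynamics in two volumes is therefore bounded by an integral of that same distance, plus an error from the terms present in only one volume. The error disappears in the limit, and the remaining inequality has no bounded non-negative solution other than zero. Spatial decay plays no role, so the hypotheses can also be weakened.

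Two ingredients are borrowed. The interpolation between the free and the perturbed evolution, together with the factorization of $[P,W(f)]$ into a self-adjoint operator and $W(f)$, comes from \cite{NRSS} and \cite[Section 4]{NSSSZ}, where it is applied inside a commutator. Iterating an inequality for the difference of two solutions is the usual uniqueness argument for differential equations; for infinite classical lattices see \cite{LLL}. Our contribution is the observation that the first ingredient makes the second available in the quantum problem.

Section~\ref{sec:harm} describes the harmonic system. In Section~\ref{sec:pert} we introduce the perturbations and compare two volumes, and in Section~\ref{sec:exist} we prove the theorem. Section~\ref{sec:comments}, which is not needed for the proof, discusses the rate of convergence and the algebra on which the limit acts.

\section{The Harmonic System}\label{sec:harm}

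\subsection{Weyl operators and the free evolution}

The framework is that of \cite{NSSSZ}. Let $\Gamma$ be a countable set, and equip $\ell^1 = \ell^1(\Gamma)$ with the symplectic form $\sigma(f,g) = \operatorname{Im}\langle f,g\rangle$. The Weyl algebra $\cW$ is generated by unitaries $W(f)$, $f \in \ell^1$, with $W(f)^* = W(-f)$ and $W(f)W(g) = e^{-i\sigma(f,g)/2}W(f+g)$. In particular,
\begin{equation}\label{eq:weyl}
W(f) W(g) W(f)^* = e^{-i\sigma(f,g)} W(g) .
\end{equation}
A harmonic dynamics is a group of automorphisms $\tau_t^0(W(f)) = W(T_t f)$, where $T_t$ is a group of real-linear symplectic maps of $\ell^1$.

We regard $\cW$ as acting on the GNS space $\cH$ of a regular, $\tau^0_t$-invariant state, and we write $\cM$ for its weak closure. As in \cite{NSSSZ}, $\tau^0_t$ is assumed to be weakly continuous in this representation. The canonical unitary group implementing $\tau_t^0$ is then continuous, so Stone's theorem gives a self-adjoint $H$ with
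\[
\tau_t^0(A) = e^{itH} A \, e^{-itH} .
\]
From now on, continuity, derivatives, and integrals of operator-valued functions refer to the strong operator topology. For finite $X \subset \Gamma$, we identify $z \in \bC^X$ with its extension by zero to $\Gamma$. By regularity and the Weyl relations, $z \mapsto W(z)$ is continuous on $\bC^X$.

\subsection{The assumption on the free evolution}

The only estimate we need is that, for each $t_0>0$, there is a number $c(t_0)$ with
\begin{equation}\label{eq:A}
\| T_t f \|_1 \leq c(t_0) \| f \|_1 \quad \mbox{for all } |t| \leq t_0, \ f \in \ell^1 .
\end{equation}

More is assumed in \cite{NSSSZ}. There $\Gamma$ has a metric $d$, $F_a$ is a positive function with $\|F_a\| = \sup_x \sum_y F_a(d(x,y)) < \infty$, and there are $c_a, v_a>0$ such that
\begin{equation}\label{eq:freelr}
\big| 1 - e^{i\sigma(T_t f,g)} \big| \leq c_a e^{v_a|t|} \sum_{x,y \in \Gamma} |f(x)| \, |g(y)| \, F_a(d(x,y))
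\end{equation}
for all $t$, $f$, and $g$. To deduce (\ref{eq:A}), take $g = \epsilon \zeta \delta_y$, with the phase $\zeta$ chosen so that $\sigma(T_tf,\zeta\delta_y) = |(T_tf)(y)|$. Divide by $\epsilon$, let $\epsilon \downarrow 0$, and sum over $y$. This gives (\ref{eq:A}) with $c(t_0) = c_a e^{v_a t_0}\|F_a\|$.

\section{Comparing Two Perturbations}\label{sec:pert}

\subsection{The finite volume dynamics}

For each finite non-empty $X \subset \Gamma$, let $\mu_X$ be a finite, possibly signed, Borel measure on $\bC^X$ which is even under $z \mapsto -z$. For finite $\Lambda \subset \Gamma$, the operator
\[
P^{\Lambda} = \sum_{X \subset \Lambda} \int_{\bC^X} W(z) \, \mu_X(dz) \in \cM
\]
is bounded and self-adjoint, and we set
\[
\tau_t^{\Lambda}(A) = e^{it(H+P^{\Lambda})} A \, e^{-it(H+P^{\Lambda})} .
\]

We recall the interaction picture. The unitaries $V(s) = e^{is(H+P^{\Lambda})}e^{-isH}$ satisfy the equation $V'(s) = iV(s)\tau_s^0(P^{\Lambda})$ and its adjoint. This holds on the domain of $H$, and extends to $\cH$ after integration. Since $\tau_s^{\Lambda}(\tau^0_{t-s}(A)) = V(s)\tau_t^0(A)V(s)^*$, we have
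\begin{equation}\label{eq:duhamel}
\frac{d}{ds} \, \tau_s^{\Lambda}\big(\tau^0_{t-s}(A)\big) = i \, \tau_s^{\Lambda}\big( \big[P^{\Lambda}, \tau^0_{t-s}(A)\big] \big) .
\end{equation}
The Dyson series shows that $V(s) \in \cM$, so $\tau_t^{\Lambda}$ preserves $\cM$. The integrated form of (\ref{eq:duhamel}) is the equation that defines the finite volume dynamics in \cite{NSSSZ}; see also \cite[Proposition 5.4.1]{BR}.

\subsection{The assumption on the perturbation}

Let $Z$ be the disjoint union of the spaces $\bC^X$, and let $\nu$ be the measure on $Z$ that equals $|\mu_X|$ on $\bC^X$. Denote by $\chi_{\Lambda}$ the indicator function of the union of the pieces $\bC^X$ with $X \subset \Lambda$. We assume that
\begin{equation}\label{eq:B}
N = \sup_{x \in \Gamma} \int_Z |z_x| \, \big( 1 + \|z\|_1 \big) \, \nu(dz) < \infty .
\end{equation}

In this notation, the two moment conditions of \cite{NSSSZ} are
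\begin{equation}\label{eq:moments}
\int_Z |z_x| \, \nu(dz) \leq M \quad \mbox{and} \quad \int_Z |z_x| \, |z_y| \, \nu(dz) \leq \kappa_a F_a(d(x,y)) \quad \mbox{for all } x,y \in \Gamma .
\end{equation}
Summing the second over $y$ gives (\ref{eq:B}), with $N \leq M + \kappa_a \|F_a\|$.

\subsection{The comparison estimate}

For $f, z \in \ell^1$, put
\begin{equation}\label{eq:k}
k_r(f,z) = \big| 1 - e^{-i\sigma(T_r f,z)} \big| \leq \sum_{x \in \Gamma} |(T_r f)(x)| \, |z_x| .
\end{equation}

\begin{lem}\label{lem:compare}
Let $\Lambda, \Lambda' \subset \Gamma$ be finite, and set $\Delta(t,f) = \| \tau_t^{\Lambda}(W(f)) - \tau_t^{\Lambda'}(W(f)) \|$. For all $t \geq 0$ and $f \in \ell^1$,
\begin{equation}\label{eq:compare}
\Delta(t,f) \leq \int_0^t \! \int_Z k_r(f,z) \, \Big( \Delta(t-r,z) + |\chi_{\Lambda}(z) - \chi_{\Lambda'}(z)| \Big) \, \nu(dz) \, dr .
\end{equation}
\end{lem}

The integrand is measurable. Indeed, $\Delta(r,z)$ and $k_r(f,z) = \|[\tau_r^0(W(f)),W(z)]\|$ are norms of continuous operator-valued functions of $(r,z) \in \bR \times \bC^X$, and so are lower semicontinuous.

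\begin{proof}
For $0 \leq s \leq t$, consider the unitaries $U_s = W(T_{t-s}f)$ and $Y_{\Lambda}(s) = \tau_s^{\Lambda}(U_s)$. Since $[P^{\Lambda},U_s] = (P^{\Lambda} - U_s P^{\Lambda} U_s^*)U_s$, equation (\ref{eq:duhamel}) reads
\[
\frac{d}{ds} Y_{\Lambda}(s) = i K_{\Lambda}(s) Y_{\Lambda}(s), \quad \mbox{where} \quad K_{\Lambda}(s) = \tau_s^{\Lambda}\big( P^{\Lambda} - U_s P^{\Lambda} U_s^* \big) .
\]
The operator $K_{\Lambda}(s)$ is self-adjoint, and hence
\[
\frac{d}{ds} \big( Y_{\Lambda'}^* Y_{\Lambda} \big) = i \, Y_{\Lambda'}^* \big( K_{\Lambda} - K_{\Lambda'} \big) Y_{\Lambda} .
\]
Both $Y_{\Lambda}$ and $Y_{\Lambda'}$ start at $W(T_tf)$, so
\begin{equation}\label{eq:generators}
\Delta(t,f) = \| Y_{\Lambda'}(t)^* Y_{\Lambda}(t) - \idty \| \leq \int_0^t \| K_{\Lambda}(s) - K_{\Lambda'}(s) \| \, ds .
\end{equation}
By (\ref{eq:weyl}),
\[
K_{\Lambda}(s) = \sum_{X \subset \Lambda} \int_{\bC^X} \big( 1 - e^{-i\sigma(T_{t-s}f,z)} \big) \, \tau_s^{\Lambda}(W(z)) \, \mu_X(dz) .
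\]
Subtract the same expression for $\Lambda'$. If $X$ lies in both volumes, the resulting integrand has norm $k_{t-s}(f,z)\Delta(s,z)$. If $X$ lies in exactly one, it has norm $k_{t-s}(f,z)$. Inserting this into (\ref{eq:generators}) and setting $r = t-s$ gives (\ref{eq:compare}).
\end{proof}

\section{Convergence of the Dynamics}\label{sec:exist}

We have seen that (\ref{eq:freelr}) implies (\ref{eq:A}) and that (\ref{eq:moments}) implies (\ref{eq:B}). The following statement therefore contains \cite[Theorem 5.1]{NSSSZ}.

\begin{thm}\label{thm:exist}
Assume (\ref{eq:A}) and (\ref{eq:B}), and let $\Lambda_1 \subset \Lambda_2 \subset \cdots$ be finite sets with union $\Gamma$. For every $f \in \ell^1$, the limit
\[
\tau_t(W(f)) = \lim_{n \to \infty} \tau_t^{\Lambda_n}(W(f))
\]
exists in norm, uniformly for $t$ in compact subsets of $\bR$, and does not depend on the sequence $\{\Lambda_n\}$. It is continuous in $t$ for the strong, and hence for the weak, operator topology.
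\end{thm}

\begin{proof}
Replacing $H$, $T_t$, $\mu_X$ by $-H$, $T_{-t}$, $-\mu_X$ reverses time and preserves the assumptions. It is thus enough to consider $0 \leq t \leq t_0$. With $B = N c(t_0)$, the bounds (\ref{eq:k}), (\ref{eq:B}), and (\ref{eq:A}) give
\begin{equation}\label{eq:kernel}
\int_Z k_r(f,z) \, \big( 1 + \|z\|_1 \big) \, \nu(dz) \leq N \|T_r f\|_1 \leq B \|f\|_1 \quad \mbox{for } 0 \leq r \leq t_0 .
\end{equation}
Define
\[
D_n(t,f) = \sup \Big\{ \big\| \tau_{\theta t}^{\Lambda}(W(f)) - \tau_{\theta t}^{\Lambda'}(W(f)) \big\| \, : \, 0 \leq \theta \leq 1, \ \Lambda, \Lambda' \supset \Lambda_n \mbox{ finite} \Big\} .
\]
On each $[0,t_0] \times \bC^X$ this is a supremum of lower semicontinuous functions, so it is measurable. It is non-decreasing in $t$, and as $n \to \infty$ it decreases to a limit $D(t,f) \in [0,2]$. We must show that $D=0$.

Apply Lemma~\ref{lem:compare} at time $\theta t$, and use $\Delta(\theta t - r,z) \leq D_n(t-r,z)$ for $0 \leq r \leq \theta t$. This gives
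\begin{equation}\label{eq:Dn}
D_n(t,f) \leq \int_0^t \! \int_Z k_r(f,z) \, \Big( D_n(t-r,z) + 1 - \chi_{\Lambda_n}(z) \Big) \, \nu(dz) \, dr .
\end{equation}
The integrand is at most $3k_r(f,z)$, which is integrable by (\ref{eq:kernel}), and $\chi_{\Lambda_n} \to 1$ pointwise. By dominated convergence,
\begin{equation}\label{eq:D}
D(t,f) \leq \int_0^t \! \int_Z k_r(f,z) \, D(t-r,z) \, \nu(dz) \, dr .
\end{equation}
It follows that, for every $j \geq 0$,
\begin{equation}\label{eq:induction}
D(t,f) \leq 2 \big( 1 + \|f\|_1 \big) \frac{(Bt)^j}{j!} \quad \mbox{for all } 0 \leq t \leq t_0, \ f \in \ell^1 .
\end{equation}
Indeed, the case $j=0$ holds because $D \leq 2$. If (\ref{eq:induction}) holds for $j$, then (\ref{eq:D}) and (\ref{eq:kernel}) give
\[
D(t,f) \leq 2 B \|f\|_1 \int_0^t \frac{(B(t-r))^j}{j!} \, dr = 2 \|f\|_1 \frac{(Bt)^{j+1}}{(j+1)!} .
\]
Letting $j \to \infty$, we obtain $D = 0$.

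Thus the net $\Lambda \mapsto \tau_t^{\Lambda}(W(f))$ is Cauchy in norm, uniformly on $[0,t_0]$, and every exhausting sequence has the same limit. Each $\tau_t^{\Lambda}(W(f))$ is continuous in $t$ for the strong operator topology, and this property passes to uniform norm limits.
\end{proof}

The limit is a dynamics in the following precise sense.

\begin{cor}\label{cor:group}
Under the same assumptions, let $\cA$ be the set of $A \in \cM$ for which $\tau_t(A) = \lim_{\Lambda \uparrow \Gamma} \tau_t^{\Lambda}(A)$ exists in norm, uniformly for $t$ in compact sets. Then $\cA$ is a $C^*$-algebra containing $\cW$, and $\tau_t$ is a group of $*$-automorphisms of $\cA$ whose orbits are continuous for the strong operator topology.
\end{cor}

\begin{proof}
The maps $\tau_t^{\Lambda}$ are isometric $*$-automorphisms of $\cM$. Hence $\cA$ is a $C^*$-algebra, and $\tau_t : \cA \to \cM$ is a $*$-homomorphism. Theorem~\ref{thm:exist} gives $\cW \subset \cA$, and continuity follows as before. For $A \in \cA$ and fixed $s$,
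\[
\big\| \tau_t^{\Lambda}(\tau_s(A)) - \tau_{t+s}^{\Lambda}(A) \big\| = \big\| \tau_s(A) - \tau_s^{\Lambda}(A) \big\| \to 0
\]
uniformly in $t$. Therefore $\tau_s(A) \in \cA$ and $\tau_t \circ \tau_s = \tau_{t+s}$. In particular, $\tau_{-t}$ is the inverse of $\tau_t$.
\end{proof}

\section{Further Comments}\label{sec:comments}

\subsection{The rate of convergence}

When spatial decay is available, the same inequality gives an explicit error bound. Assume (\ref{eq:freelr}), (\ref{eq:moments}), and the convolution condition of \cite{NSSSZ},
\[
\sum_{u \in \Gamma} F_a(d(x,u)) F_a(d(u,y)) \leq C_a F_a(d(x,y)) .
\]
Set $b = c_a \kappa_a C_a^2$ and
\[
w_n(f) = \frac{c_a}{v_a} \sum_{x,y \in \Gamma} |f(x)| \, F_a(d(x,y)) \int_Z |z_y| \, \big( 1 - \chi_{\Lambda_n}(z) \big) \, \nu(dz) .
\]
By (\ref{eq:freelr}), the term $1-\chi_{\Lambda_n}$ contributes at most $e^{v_a t} w_n(f)$ to (\ref{eq:Dn}). By (\ref{eq:freelr}), the second moment condition, and two uses of the convolution condition,
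\[
\int_Z k_r(f,z) \, w_n(z) \, \nu(dz) \leq b \, e^{v_a r} w_n(f) .
\]
Since $e^{v_a t} + \int_0^t b \, e^{v_a r} e^{(v_a+b)(t-r)} dr = e^{(v_a+b)t}$, the induction used for (\ref{eq:induction}) now shows that $D_n(t,f) \leq e^{(v_a+b)t} w_n(f) + 2(1+\|f\|_1)(Bt)^j/j!$ for every $j$. Consequently,
\[
\big\| \tau_t(W(f)) - \tau_t^{\Lambda_n}(W(f)) \big\| \leq e^{(v_a + c_a \kappa_a C_a^2)|t|} \, w_n(f) .
\]
The exponent is the one in the Lieb-Robinson bound \cite[Theorem 4.3]{NSSSZ}.

\subsection{The algebra on which the limit acts}

The weak continuity proved in \cite[Theorem 5.1]{NSSSZ} is that of the orbits $t \mapsto \tau_t(W(f))$, as in Theorem~\ref{thm:exist}. Although the limit is described there as a $W^*$-dynamical system, it need not extend to automorphisms of $\cM$. The reason is the familiar disjointness of translation invariant product states.

For an example, take $\Gamma = \mathbb{Z}$, let $T_t$ be the identity, and use the Fock state. This is the product state with one-site vector $\phi(q) = \pi^{-1/4}e^{-q^2/2}$. Write $q_x$ and $p_x$ for position and momentum at $x$, and let $P^{\Lambda} = \sum_{x \in \Lambda} \cos q_x$. Both (\ref{eq:freelr}) and (\ref{eq:moments}) hold. For $A_n = \frac{1}{n}\sum_{x=1}^n e^{i\pi p_x} \in \cW$, the law of large numbers gives the strong operator limit
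\[
\tau_t(A_n) = \frac{1}{n} \sum_{x=1}^n e^{2it\cos q_x} e^{i\pi p_x} \to m(t) \idty, \qquad m(t) = \int_{\bR} e^{2it \cos q} \, \phi(q) \, \phi(q+\pi) \, dq .
\]
A $*$-automorphism of $\cM$ is normal and fixes the scalars, so an extension of $\tau_t$ would force $m(t) = m(0)$. However, $|m(t)| < m(0)$ for all $t \neq 0$.

Thus $\cA$ cannot in general be replaced by $\cM$ in Corollary~\ref{cor:group}. For an explicit invariant algebra in the Fock representation, obtained with the convergence theorem as an input, see \cite{K2}.

\end{document}
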